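\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\allowdisplaybreaks[3]

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\MP}{\mathcal P}
\newcommand{\MK}{\mathcal K}
\newcommand{\MO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Optimal exponents in global $W^{2,\delta}$ estimates]
{Optimal exponents in global $W^{2,\delta}$ estimates for singular fully nonlinear elliptic equations with $L^n$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the global $W^{2,\delta}$ estimate of D. Li and Z. Li for singular fully nonlinear elliptic equations for all $\delta<\min\{1/2,\sigma\}$, where $\sigma$ is an explicit function of the dimension $n$ and the ellipticity ratio $\kappa$. This range is exact when $n=3$, and for all pairs $(n,\kappa)$ with $n\geq3$ outside a bounded set. For supersolutions we find the exact range for all $n\geq2$ and all $\kappa$. In particular, a recent lower bound of Nascimento and Teixeira for the interior exponent is always optimal. The estimates come from adding the area inequalities for the lower and upper contact sets and integrating over all openings. The counterexamples come from laminates along which these inequalities lose nothing.
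\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how large $\delta$ can be in the global $W^{2,\delta}$ estimates for singular elliptic equations such as
\begin{enumerate}[\quad(a)]
\item $\tr(a(x)D^2u)+b(x)\cdot Du=f|Du|^\gamma$, with $\lambda I\leq a\leq\Lambda I$ and $|b|\leq1$;
\item $|Du|^{-\gamma}F(D^2u,x)=f$, with $F$ uniformly elliptic and $F(0,\cdot)=0$;
\item $\mathrm{div}(|Du|^{-\gamma}Du)=f$, the singular $p$-Laplace equation.
\end{enumerate}
Here $0\leq\gamma<1$. Viscosity solutions of all three satisfy inequalities of the form
\begin{equation}\label{eq.ineqs}
|Du|^{-\gamma}\MP^-_{\lambda,\Lambda}(D^2u)-|Du|^{1-\gamma}\leq f\leq
|Du|^{-\gamma}\MP^+_{\lambda,\Lambda}(D^2u)+|Du|^{1-\gamma}\quad\text{in }B_1\subset\R^n.
\end{equation}
D. Li and Z. Li \cite{LL} bounded the $W^{2,\delta}(B_1)$ norm of a solution of \eqref{eq.ineqs} by a multiple of
\[N:=\norm{u}_{L^\infty(B_1)}+\norm{f}_{L^n(B_1)}^{\frac1{1-\gamma}}\]
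for $\delta$ below a small unspecified number depending on $n,\lambda,\Lambda$ and $\gamma$.

To state our results, let $n\geq2$, $\kappa=\Lambda/\lambda\geq1$ and, for $1\leq k\leq n-1$ and $0\leq p<1$,
\begin{gather*}
a_k=\frac{k\kappa}{n-k},\qquad P_k(s)=(1-s)^k(1+a_ks)^{n-k},\\
\phi_k(p)=\int_0^1s^{-p}P_k'(s)\,ds,\qquad
\psi_k(p)=\int_{-1/a_k}^1\sgn(s)|s|^{-p}P_k'(s)\,ds.
\end{gather*}
Note that $\phi_k(0)=-1$ and $\psi_k(0)=-2$. We define
\begin{align*}
\sigma=\sigma(n,\kappa)&:=\text{the least $p\in(0,1)$ at which some $\psi_k$ vanishes},\\
\sigma_*=\sigma_*(n,\kappa)&:=\text{the least $p\in(0,1)$ at which some $\phi_k$ vanishes},
\end{align*}
with the value $1$ if there is no such $p$. If $\kappa>1$, then $P_k'(0)>0$ and hence $\sigma_*<1$. We write $\Theta_u^-(x)$ for the least opening of a paraboloid touching $u$ from below at $x$, and $\Theta_u=\max\{\Theta_u^-,\Theta_{-u}^-\}$; see Section~\ref{se.pre}.

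\begin{theorem}\label{th.est}
Let $0\leq\gamma<1$ and $f\in C^0\cap L^n(B_1)$, and let $u\in C^0(\ol{B_1})$ be a viscosity solution of \eqref{eq.ineqs}. Then $u$ is twice differentiable a.e., and
\begin{alignat}{2}
\norm{u}_{W^{2,\delta}(B_1)}+\norm{\Theta_u}_{L^\delta(B_1)}&\leq CN&\quad&\text{for }0<\delta<\min\{1/2,\sigma\},\label{eq.glob}\\
\norm{u}_{W^{2,\delta}(B_{1/2})}+\norm{\Theta_u}_{L^\delta(B_{1/2})}&\leq CN&&\text{for }0<\delta<\sigma,\label{eq.int}
\end{alignat}
where $C=C(n,\lambda,\Lambda,\delta)$.
\end{theorem}

\begin{theorem}\label{th.opt}
\emph{(i)} For every $n\geq2$ there is $u\in C^0(\ol{B_1})$, harmonic in $B_1$, with $\int_{B_1}|D^2u|^{1/2}=\infty$.

\emph{(ii)} There is an absolute constant $n_0\geq3$ with the following property. Suppose that $\sigma<1$ and that
\begin{equation}\label{eq.range}
n=3,\qquad\text{or}\qquad n\geq3\text{ and }\kappa\geq54,\qquad\text{or}\qquad n\geq n_0.
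\end{equation}
Then there is a viscosity solution $u\in C^0(\ol{B_1})$ of $\MP^-_{\lambda,\Lambda}(D^2u)\leq0\leq\MP^+_{\lambda,\Lambda}(D^2u)$, smooth away from one point, with $\int_{B_{1/2}}|D^2u|^\sigma=\infty$.
\end{theorem}

These examples solve \eqref{eq.ineqs} with $f=0$ for every $\gamma$. So under \eqref{eq.range} the global estimate holds \emph{if and only if} $\delta<\min\{1/2,\sigma\}$. For instance, when $n=3$ the number $\sigma$ is the least positive root $p$ of
\[p(1-p)a^2+2p(3-p)a-(2-p)(3-p)+2pa^{p-1}-2(3-p)a^p=0,\qquad a=\kappa/2.\]
For supersolutions no restriction on $(n,\kappa)$ is needed.

\begin{theorem}\label{th.super}
Let $n\geq2$, let $\gamma$ and $f$ be as above, and let $u\in C^0(\ol{B_1})$ satisfy only the first inequality of \eqref{eq.ineqs}.

\emph{(i)} We have $\norm{\Theta^-_u}_{L^\delta(B_1)}\leq CN$ for $0<\delta<\min\{1/2,\sigma_*\}$ and $\norm{\Theta^-_u}_{L^\delta(B_{1/2})}\leq CN$ for $0<\delta<\sigma_*$. If $\kappa>1$, then also
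\[|\{x\in B_{1/2}:\Theta_u^-(x)>tN\}|\leq C(n,\lambda,\Lambda)\,t^{-\sigma_*}\qquad\text{for all }t>0.\]

\emph{(ii)} The global estimate fails for $\delta=1/2$. For every $\kappa>1$ there is a viscosity solution $u\in C^0(\ol{B_1})$ of $\MP^-_{\lambda,\Lambda}(D^2u)\leq0$ with $\int_{B_{1/2}}(\Theta_u^-)^{\sigma_*}=\infty$.
\end{theorem}

Solutions are strictly better than supersolutions. Indeed $\sigma>\sigma_*$ whenever $\kappa>1$, and for fixed $n\geq3$ (see Remark~\ref{rm.asym})
\begin{equation}\label{eq.asym}
\sigma_*\sim n(n-1)^n\kappa^{1-n},\qquad\sigma\sim2n(n-1)^n\kappa^{1-n}\qquad\text{as }\kappa\to\infty.
\end{equation}

We now recall the earlier work. The $W^{2,\delta}$ estimate goes back to F.-H. Lin \cite{Lin}, and to L. A. Caffarelli for viscosity solutions (see \cite{CC}). The sliding of paraboloids comes from X. Cabr\'e \cite{Cab} and O. Savin \cite{Sav}. A degenerate counterpart of \cite{LL} is given in \cite{BKO}. For supersolutions, S. Armstrong, L. Silvestre and C. Smart \cite{ASS} showed that the planar exponent is at most $2/(\kappa+1)$ and conjectured equality. N. Q. Le \cite{Le} found a lower bound polynomial in $1/\kappa$. C. Mooney \cite{Moo} obtained interior and global exponents of order $\kappa^{1-n}$ by an argument without coverings. The upper bound $n/((n-1)\kappa+1)$ is proved in \cite{NT1}.

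The closest work is that of T. M. Nascimento and E. V. Teixeira \cite{NT2}. They introduced the polynomials $P_k$ and the number $\sigma_*$, and proved the interior estimate for $\MP^-_{\lambda,\Lambda}(D^2u)\leq0$ and $\delta<\sigma_*$. This is optimal when $\sigma_*$ equals the upper bound of \cite{NT1}, which covers $n=2$, and $n=3$ with $\kappa\leq4$. For large $\kappa$ it leaves a gap between the orders $\kappa^{1-n}$ and $\kappa^{-1}$. Theorem~\ref{th.super}(ii) closes this gap in every dimension, and Theorem~\ref{th.est} goes beyond $\sigma_*$ for solutions.

From \cite{NT2} we take the idea of integrating the Jacobian of the vertex map over all openings before optimizing. Our first new step is to add the inequalities for $u$ and $-u$ before optimizing, using that they involve the same Hessian. The second is to observe that the resulting functions of the Hessian are affine along certain rank-one splittings of matrices with two distinct eigenvalues. A maximum principle on these matrices then gives the counterexamples. The truncated determinant that we integrate is one of V. \v Sver\'ak's quasiconvex functions \cite{Sve}. The use of laminates for counterexamples follows \cite{MS,AFS,BSV}; see also \cite{LST} for the failure of $W^{1,1}$ estimates in dimension three.

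Some cases remain open for solutions. When $\sigma<1/2$, we do not determine the optimal global exponent for $n=2$, where we do not expect it to be $\sigma$, or in the bounded set $4\leq n<n_0$, $\kappa<54$. The constant $n_0$ comes from a compactness argument and is not computed. In that bounded set, Lemma~\ref{le.two} still gives optimality whenever $\psi_k(\sigma)=0$ for some $k$ with $n/(\kappa+1)<k<n/2$. Numerical evaluation indicates that this test can fail, for example when $n=4$ and $\kappa=6$. We also do not study interior exponents $\delta\geq1$.

Section~\ref{se.pre} contains the notation and two algebraic lemmas. The estimates are proved in Section~\ref{se.est} and the counterexamples are built in Section~\ref{se.opt}. Section~\ref{se.index} supplies the lemma that is responsible for \eqref{eq.range}.

\section{Some preliminaries}\label{se.pre}

For a symmetric matrix $A$, let $e_i(A)$ be its eigenvalues, $|A|$ its operator norm and $S_j(A)$ the $j$th elementary symmetric function of the $e_i$. We write
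\[\MP^-(A)=\MP^-_{\lambda,\Lambda}(A)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i,\qquad\MP^+(A)=-\MP^-(-A),\]
and
\[\MK_*=\{A:\MP^-(A)\leq0\},\qquad\MK=\{A:\MP^-(A)\leq0\leq\MP^+(A)\}.\]
In \eqref{eq.ineqs} we use only test functions with nonzero gradient at the touching point, so the usual stronger definitions are included. A function is twice differentiable at a point if it has a second order Taylor expansion there. The $W^{2,\delta}$ quasi-norm is formed with these pointwise derivatives.

Let $v\in C^0(\ol{B_1})$, $t>0$ and $y\in\ol{B_1}$. A \emph{contact point for $(t,y)$} is a minimum point of $v+\frac t2|\cdot-y|^2$ in $\ol{B_1}$. As in \cite{LL}, let $T_t^-(v)$ be the set of all contact points in $B_1$, as $y$ ranges over $\ol{B_1}$. These sets are relatively closed and increase with $t$. We put
\[\Theta_v^-(x)=\inf\{t>0:x\in T_t^-(v)\}.\]
Where $v$ is twice differentiable, $D^2v\geq-\Theta_v^-I$, $|D^2v|\leq\Theta_v$ and $|Dv|\leq2\Theta_v$.

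We use two classical facts. By Alexandrov's theorem, a convex function $h$ is twice differentiable a.e., and at these points $Dh$ is differentiable relative to its domain, with derivative $D^2h$. The area formula holds for a map on a measurable set if the map is differentiable relative to that set at each of its points \cite[3.1.8, 3.2.5]{Fed}.

\medskip

For $s\in\R$ let
\[J_A(s)=\prod_{i=1}^n\big(1+se_i(A)\big)_+.\]
This is a log-concave function of $s$. If $A$ has a negative eigenvalue and $0\leq p<1$, set
\[\Phi_p(A)=\int_0^\infty s^{-p}J_A'(s)\,ds.\]
If $A$ has eigenvalues of both signs, set $U_p(A)=\Phi_p(A)+\Phi_p(-A)$. Both functions are continuous in $(p,A)$ and positively homogeneous of degree $p$, and $\Phi_0=-1$. For $0<p<1$ and $\theta=-\min_ie_i(A)$, integration by parts gives
\begin{equation}\label{eq.Phi}
\Phi_p(A)=p\int_0^\infty s^{-p-1}(J_A(s)-1)\,ds=p\sum_{j=0}^n\frac{S_j(A)\,\theta^{p-j}}{j-p}.
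\end{equation}
If $\tr A\leq0$, then $J_A\leq1$ on $[0,\infty)$ by the AM--GM inequality, so $\Phi_p(A)<0$. In particular,
\begin{equation}\label{eq.traceless}
U_p(A)<0\qquad\text{if }\tr A=0,\ A\neq0.
\end{equation}

For $t,M>0$, let $Y_i(t,M)$ be the diagonal matrix with $i$ entries $-t$ and $n-i$ entries $M$. Let $X_k=Y_k(1,a_k)$. Then
\[\MP^-(X_k)=0,\qquad\tr X_k=k(\kappa-1),\qquad\Phi_p(X_k)=\phi_k(p),\qquad U_p(X_k)=\psi_k(p).\]
Since $\Phi_p(-X_k)<0$, we have $\psi_k<\phi_k$, which gives $\sigma>\sigma_*$ for $\kappa>1$.

\begin{lemma}\label{le.cone}
If $0\leq p<\sigma_*$, then $\Phi_p<0$ on $\MK_*\setminus\{0\}$. If $0\leq p<\sigma$, then $U_p<0$ on $\MK\setminus\{0\}$.
\end{lemma}

\begin{proof}
We may assume $p>0$. Let $A\neq0$ and $\MP^-(A)=0$. Replace the negative eigenvalues by their mean, and the others by their mean. This gives a positive multiple of some $X_k$. By the AM--GM inequality it does not decrease $J_A(s)$ for any $s\in\R$. By \eqref{eq.Phi}, both claims therefore hold for such $A$.

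For general $A\in\MK_*\setminus\{0\}$, raise one largest eigenvalue until $\MP^-=0$. This does not decrease $\Phi_p$, and the first claim follows.

For $A\in\MK\setminus\{0\}$, vary one eigenvalue. The matrices that remain in $\MK$ form a compact segment. It avoids $0$, because $A$ has rank at least two. Each endpoint satisfies $\MP^-=0$ or $\MP^+=0$, so the even function $U_p$ is negative there. Finally, $J_A(s)$ is convex in each eigenvalue, and hence so is $U_p$.
\end{proof}

\begin{lemma}\label{le.affine}
Let $0<p<1$ and write $Y_i=Y_i(t,M)$. The identities
\begin{align}
\partial_tV(Y_i)&=\frac{i}{t+M}\big(V(Y_i)-V(Y_{i-1})\big),\label{eq.dt}\\
\partial_MV(Y_i)&=\frac{n-i}{t+M}\big(V(Y_i)-V(Y_{i+1})\big)\label{eq.dM}
\end{align}
hold for $V=\Phi_p$ when $2\leq i\leq n$ and $1\leq i\leq n-1$, respectively. They hold for $V=U_p$ when $2\leq i\leq n-1$ and $1\leq i\leq n-2$, respectively.
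\end{lemma}

\begin{proof}
Regard the last member of \eqref{eq.Phi} as a function of the independent variables $e_1,\dots,e_n,\theta$. Its $\theta$-derivative is $-p\theta^{p-1}\det(I+A/\theta)$, which vanishes at $A=Y_i$, $\theta=t$. It is affine in each $e_j$, so its $e_j$-derivative equals the difference quotient between $e_j=-t$ and $e_j=M$. In the stated ranges both matrices in this quotient have least eigenvalue $-t$. This proves the claim for $\Phi_p$. The claim for $U_p$ follows, since $-Y_i(t,M)$ is a permutation of $Y_{n-i}(M,t)$.
\end{proof}

Put $u_i(\rho)=U_p(Y_i(1,\rho))$ and $\beta=\rho/(1+\rho)$, and let a dot denote $\rho\,d/d\rho$. For $1\leq k\leq n-2$, Lemma~\ref{le.affine} and homogeneity give
\begin{equation}\label{eq.system}
\dot u_k=(n-k)\beta Z,\qquad\dot u_{k+1}=pu_{k+1}+(k+1)(1-\beta)Z,\qquad Z:=u_k-u_{k+1}.
\end{equation}
By \eqref{eq.traceless} this solution of a linear system is nontrivial. Hence \emph{$u_k$ and $u_{k+1}$ have no common zero}.

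\section{Proof of Theorem~\ref{th.est} and Theorem~\ref{th.super}(i)}\label{se.est}

\subsection{The estimates can be normalized to Lemma~\ref{le.main}}

Let $\nu\in\{1/2,1\}$ and let $G\in L^n(B_1)$ with $1\leq G<\infty$ everywhere. We say that $v\in C^0(\ol{B_1})$ satisfies $(H_\nu)$ if the following two conditions hold for every $t\geq32$.
\begin{enumerate}[\quad(H1)]
\item If $x\in B_1$ is a contact point for $(t,y)$, and $\varphi\in C^2$ touches $v$ from below near $x$ with $D\varphi(x)=t(y-x)$, then $\MP^-(D^2\varphi(x))\leq G(x)\sqrt t$.
\item For all $y\in B_1$ outside a set of measure at most $2n|B_1|t^{-\nu}$, every contact point for $(t,y)$ lies in $B_1$.
\end{enumerate}

\begin{lemma}\label{le.main}
Let $v$ satisfy $(H_\nu)$.
\begin{enumerate}[(i)]
\item If $0<q<\min\{\nu,\sigma_*\}$, then $\int_{B_1}(\Theta_v^-)^q\leq C$.
\item If $\nu=1$ and $\sigma_*<1$, then $|\{\Theta_v^->R\}|\leq CR^{-\sigma_*}$ for all $R>0$.
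\item If $-v$ also satisfies $(H_\nu)$, then $v$ is twice differentiable a.e., and $\int_{B_1}\Theta_v^q\leq C$ for $0<q<\min\{\nu,\sigma\}$.
\end{enumerate}
Here $C$ depends only on $n,\lambda,\Lambda,q$ and an upper bound for $\norm{G}_{L^n}$.
\end{lemma}

We first deduce the estimates from this lemma. Replacing $(u,f)$ by $(u/N,f/N^{1-\gamma})$, we may assume $|u|\leq1$ and $\norm f_{L^n}\leq1$. Let $g=1+|f|$. The first inequality of \eqref{eq.ineqs} gives
\begin{equation}\label{eq.g}
\MP^-(D^2\varphi(x))\leq g(x)(1+|D\varphi(x)|)
\end{equation}
whenever $\varphi$ touches $u$ from below at $x$ and $D\varphi(x)\neq0$. The second gives the same for $-u$.

The restriction $D\varphi(x)\neq0$ can be removed by a device from \cite{IS}. Suppose \eqref{eq.g} fails at a point, taken as the origin, where $D\varphi=0$. We may assume that $\varphi(z)=u(0)+\frac12Hz\cdot z$, that the touching is strict, and that $\MP^-(H)>g(0)$. Let $e$ be a unit eigenvector of $H$ with positive eigenvalue. As $r\downarrow0$, the function $u-\varphi-r|e\cdot z|$ has local minimum points $x_r\to0$. Choose the sign of $e$ so that $e\cdot x_r\geq0$. Up to a constant, $\varphi+re\cdot z$ touches $u$ from below at $x_r$, and its derivative there in the direction $e$ is positive. Applying \eqref{eq.g} and letting $r\to0$ gives a contradiction.

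\emph{The global estimates.} A contact point $x$ of $u$ for $(t,y)$ satisfies $\frac t2|x-y|^2\leq u(y)-u(x)\leq2$. Hence $|x-y|\leq2/\sqrt t$, and $u$ satisfies $(H_{1/2})$ with $G=3g$. Lemma~\ref{le.main} gives the global estimates.

\emph{The interior estimates.} Let $\zeta=1-|x|^2$ and $v=\zeta^2u$. A contact point $x$ of $v$ for $(t,y)$ satisfies
\[\tfrac t2|x-y|^2\leq\zeta(y)^2+\zeta(x)^2\leq3\zeta(x)^2+8|x-y|^2.\]
For $t\geq32$ it follows that $t|x-y|\leq\sqrt{12t}\,\zeta(x)$. Thus $x\in B_1$ whenever $y\in B_1$. If $\varphi$ is as in (H1), then $\tilde\varphi=\varphi/\zeta^2$ touches $u$ from below at $x$, and at this point
\[\zeta|D\tilde\varphi|\leq C\sqrt t,\qquad|D^2\varphi-\zeta^2D^2\tilde\varphi|\leq C(1+\zeta|D\tilde\varphi|).\]
By \eqref{eq.g}, $v$ satisfies $(H_1)$ with $G=Cg$.

Now let $x\in B_{1/2}\cap T_t^-(v)$ with $t\geq32$, and let $\varphi$ be the touching paraboloid. Then $|D^2\tilde\varphi|\leq Ct$ in $B_{3/4}$, so
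\[u(z)\geq u(x)+D\tilde\varphi(x)\cdot(z-x)-Ct|z-x|^2\qquad\text{for }z\in B_{3/4}.\]
After enlarging $C$, this holds in all of $\ol{B_1}$ and the vertex lies in $B_1$. Hence $\Theta_u^-\leq C(1+\Theta_v^-)$ in $B_{1/2}$. Lemma~\ref{le.main} gives the interior estimates, including the weak type one.

\subsection{Key lemmas for the proof of Lemma~\ref{le.main}}

Put $\theta^\pm=\max\{32,\Theta^-_{\mp v}\}$. The first lemma is the area inequality, with its Jacobian kept intact.

\begin{lemma}\label{le.area}
Let $v$ satisfy $(H_\nu)$. There is a measurable symmetric matrix field $A$ on $\{\theta^-<\infty\}$ such that $A\geq-\theta^-I$ and $\MP^-(A)\leq G\sqrt{\theta^-}$ a.e., and
\begin{equation}\label{eq.area}
\int_{\{\theta^-\leq t\}}J_{A(x)}(1/t)\,dx\geq|B_1|-2n|B_1|t^{-\nu}\qquad\text{for }t\geq32.
\end{equation}
If $-v$ also satisfies $(H_\nu)$, then at almost every point where $\theta^-$ and $\theta^+$ are finite, $v$ is twice differentiable, $D^2v=A$, and the field associated with $-v$ equals $-A$.
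\end{lemma}

\begin{proof}
Let $\Gamma_t$ be the supremum of all paraboloids $c-\frac t2|x-y|^2$, $y\in\R^n$, lying below $v$ in $\ol{B_1}$. Then $\Gamma_t+\frac t2|x|^2$ is convex, and $\Gamma_t\leq v$ with equality on $T_t^-=T_t^-(v)$. If two functions agree on a set, their second order expansions agree at every density point of the set where both exist. So there is a field $A$ such that, for each $t$, $A=D^2\Gamma_t$ a.e.\ on $T_t^-$.

At such points $A\geq-tI$. Testing (H1) with the Taylor polynomial of $\Gamma_t$ minus $\ve|z-x|^2$ gives $\MP^-(A)\leq G\sqrt t$. Let $t\downarrow\theta^-(x)$ through the rationals to get the pointwise bounds. The last assertion of the lemma follows in the same way, because $v$ lies between $\Gamma_t$ and the corresponding upper envelope, and all three agree on $T_t^-(v)\cap T_t^-(-v)$.

To prove \eqref{eq.area}, consider the convex function
\[h(y)=\max_{z\in\ol{B_1}}\Big(z\cdot y-\tfrac12|z|^2-\tfrac1tv(z)\Big).\]
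Let $E$ be the set of $y\in B_1$ at which $h$ is twice differentiable and whose contact points lie in $B_1$. By (H2), $|E|$ is at least the right side of \eqref{eq.area}. For $y\in E$ the contact point is $x=Dh(y)$. Put $H=D^2h(y)\geq0$. For all $z\in\ol{B_1}$ and $y'\in\R^n$ we have $\Gamma_t(z)\geq t(z\cdot y'-\frac12|z|^2-h(y'))$. Taking $z=x+w$ and $y'=y+(H+\ve I)^{-1}w$, we get
\[\Gamma_t(x+w)\geq v(x)+t(y-x)\cdot w+\tfrac t2\big((H+\ve I)^{-1}-I\big)w\cdot w+o(|w|^2).\]
By (H1), $(H+\ve I)^{-1}$ stays bounded as $\ve\to0$. So $H$ is invertible, and $I+D^2\Gamma_t(x)/t\geq H^{-1}$ if $\Gamma_t$ is twice differentiable at $x$.

Since $\det H>0$ on $E$, the area formula shows that $Dh|_E$ pulls null sets back to null sets. Discarding a null subset of $E$, we may thus assume that $D^2\Gamma_t=A$ at every point of $Dh(E)$. Then $Dh|_E$ is injective, as $y=x+D\Gamma_t(x)/t$. Therefore
\[|E|\leq\int_E\det\big(I+A(Dh(y))/t\big)\det D^2h(y)\,dy\leq\int_{T_t^-}\det(I+A/t)\,dx.\qedhere\]
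\end{proof}

Fix $0<q<1$. We shall integrate \eqref{eq.area} against the derivatives of the weights
\[\omega(t)=t^p\min\{t,R\}^\eta,\qquad p\geq0,\quad\eta>0,\quad p+\eta\leq q,\quad R\geq1.\]
Below, the constants $c,C,\eta_0>0$ do not depend on $p,\eta,R$. Note that $\omega(t)/t^q$ is nonincreasing, so that $\int_\theta^\infty\omega'(t)\frac\theta t\,dt\leq C\omega(\theta)$. Define
\begin{equation}\label{eq.Psi}
\Psi(A,\theta)=\int_0^\infty\omega'(t)\big(\mathbf 1_{\{t\geq\theta\}}J_A(1/t)-1\big)\,dt.
\end{equation}

Call $(A,\theta)$ \emph{admissible} for a number $G\geq1$ if $\theta\geq1$, $A\geq-\theta I$ and $\MP^-(A)\leq G\sqrt\theta$. In this case define $A'\in\MK_*$ as follows. If $\MP^-(A)\leq0$, then $A'=A$. Otherwise multiply the positive eigenvalues by a common factor in $[0,1)$ so that $\MP^-(A')=0$. With $\ve=G/\sqrt\theta$ we have $|A'|\leq n\kappa\theta$ and $|A-A'|\leq\ve\theta/\lambda$. Expanding the determinant for $t\geq\theta$ gives
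\begin{equation}\label{eq.error}
\Psi(A,\theta)\leq\Psi(A',\theta)+C\omega(\theta)(\ve+\ve^n),\qquad\omega(\theta)\ve^n\leq G^n.
\end{equation}
For the same reason, the positive part of the integrand in \eqref{eq.Psi} has integral at most $C\omega(\theta)+CG^n$.

\begin{lemma}\label{le.point}
There is $\eta_0>0$ such that the following hold for $\eta\leq\eta_0$.
\begin{enumerate}[(i)]
\item If $q<\sigma_*$ and $(A,\theta)$ is admissible, then $\Psi(A,\theta)\leq-c\,\omega(\theta)+CG^n$.
\item If $q<\sigma$ and both $(A,\theta^-)$ and $(-A,\theta^+)$ are admissible, then
\[\Psi(A,\theta^-)+\Psi(-A,\theta^+)\leq-c\big(\omega(\theta^-)+\omega(\theta^+)\big)+CG^n.\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} It suffices to treat $A\in\MK_*$ in (i) and $A\in\MK$ in (ii), without the term $CG^n$. For (i) this follows from \eqref{eq.error} and Young's inequality. In (ii), at most one of $\MP^-(\pm A)$ is positive, and by symmetry we assume $\MP^-(-A)\leq0$. Then $A'\in\MK$, and $\Psi(-A,\theta^+)\leq\Psi(-A',\theta^+)$ because $A'\leq A$. So \eqref{eq.error} applies again. Since $\Psi(0,\theta)=-\omega(\theta)$, we may also assume $A\neq0$.

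\emph{Step 2.} For $A\in\MK_*\setminus\{0\}$, integration by parts gives
\begin{equation}\label{eq.Psi0}
\Psi(A,0)=\int_0^\infty\omega(1/s)J_A'(s)\,ds=\int_0^\infty\omega(|A|/s)J_B'(s)\,ds,\qquad B=A/|A|.
\end{equation}
Here $|J_B'|\leq C$ on $(0,\infty)$, and $J_B(s)=0$ for $s\geq n\kappa$. The ratio $\omega(|A|/s)/\omega(|A|)$ lies between $s^{-p}$ and $s^{-p-\eta}$. Hence
\[\big|\Psi(A,0)/\omega(|A|)-\Phi_p(B)\big|\leq C\eta.\]
By Lemma~\ref{le.cone} and compactness in $(p,B)$, for small $\eta_0$ we obtain $\Psi(A,0)\leq-c\,\omega(|A|)$ in case (i), and $\Psi(A,0)+\Psi(-A,0)\leq-c\,\omega(|A|)$ in case (ii).

\emph{Step 3.} Since $J_A(1/t)\geq1/2$ for $t\geq2n|A|$, we have
\[\Psi(A,\theta)=\Psi(A,0)-\int_0^\theta\omega'(t)J_A(1/t)\,dt\leq\Psi(A,0)-\tfrac12\big(\omega(\theta)-2n\,\omega(|A|)\big)_+,\]
and likewise for $-A$. Together with Step 2, this proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{le.main}}

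Suppose that $q<\nu$, and that $p=0$ or $\int(\theta^-)^p<\infty$. Where $\theta^-=\infty$, read $\Psi=-\omega(\infty)$; this occurs on a set of positive measure only if $p=0$. The positive part of the integrand in \eqref{eq.Psi} is then integrable in $(x,t)$. By Fubini's theorem and \eqref{eq.area},
\begin{equation}\label{eq.lower}
\int_{B_1}\Psi(A,\theta^-)\,dx\geq-|B_1|\,\omega(32)-2n|B_1|\int_{32}^\infty\omega'(t)t^{-\nu}dt\geq-C.
\end{equation}

(i) Choose $\eta\leq\eta_0$ so that $q/\eta$ is an integer. By \eqref{eq.lower} and Lemma~\ref{le.point}(i), $\int\omega(\theta^-)\leq C$. Letting $R\to\infty$ gives $\int(\theta^-)^{p+\eta}\leq C$. Apply this successively with $p=0,\eta,\dots,q-\eta$.

(ii) Take $p=0$ and $\eta=q=\sigma_*$, so that $\omega(t)=\min\{t,R\}^q$. Let $A'\in\MK_*\setminus\{0\}$. By log-concavity there is $s_0\geq0$ such that $J_{A'}'\geq0$ on $(0,s_0)$ and $J_{A'}'\leq0$ on $(s_0,\infty)$. The function $s^q\omega(1/s)=\min\{1,Rs\}^q$ is nondecreasing. Hence \eqref{eq.Psi0}, Lemma~\ref{le.cone} and continuity give
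\[\Psi(A',\theta)\leq\Psi(A',0)\leq\min\{1,Rs_0\}^q\,\Phi_q(A')\leq0.\]
Also $\Psi(0,\theta)\leq0$. By \eqref{eq.error},
\[\Psi(A,\theta^-)\leq C(\theta^-)^{q-1/2}G+CG^n\leq C(\theta^-)^{2q-1}+CG^n.\]
The integral of the right side is bounded by (i), since $2q-1<\sigma_*$. On the other hand, $\Psi(A,\theta^-)=-R^q$ where $\theta^->R$. Thus \eqref{eq.lower} gives $R^q|\{\theta^->R\}|\leq C$ for $R\geq1$, which suffices.

(iii) By (i), $\theta^\pm<\infty$ a.e., so $A=D^2v$ a.e.\ by Lemma~\ref{le.area}. Add \eqref{eq.lower} for $v$ and for $-v$, and repeat the induction in (i) with Lemma~\ref{le.point}(ii). \qed

\section{Proof of Theorem~\ref{th.opt} and Theorem~\ref{th.super}(ii)}\label{se.opt}

At a point where a supersolution with $f=0$ is smooth and $D^2u\in\MK_*$, we have $|D^2u|\leq n\kappa\Theta_u^-$. It is therefore enough to make integrals of $|D^2u|$ diverge.

\subsection{The obstruction at the boundary}

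Let $h_m$ be harmonic in $B_1$ with boundary values $\cos(mx_1)$. Then $h_m\in C^\infty(\ol{B_1})$ and $|h_m|\leq1$. By the Riemann--Lebesgue lemma, $h_m\to0$ in $C^2_{\mathrm{loc}}(B_1)$. Let
\[E_m=\{rz:|z|=1,\ |z_1|\leq1/2,\ 1/m<1-r<2/m\}.\]
We claim that $|D^2h_m|\geq cm^2$ on $E_m$ for large $m$. Take any unit vectors $z^m\to z$ with $|z_1^m|\leq1/2$. Along a subsequence, $h_m(z^m+x/m)$ converges to the bounded harmonic function in $\{x\cdot z<0\}$ with boundary values $\cos(\vartheta+\xi\cdot x)$. Here $\vartheta$ is a constant and $\xi=(1,0,\dots,0)-z_1z$. This function is $e^{|\xi|x\cdot z}\cos(\vartheta+\xi\cdot x)$, and its Hessian has norm $|\xi|^2e^{|\xi|x\cdot z}$. As $|\xi|^2\geq3/4$, the claim follows.

If $m_j$ increases fast enough, $u=\sum_jj^{-2}h_{m_j}$ satisfies $|D^2u|\geq\frac c2j^{-2}m_j^2$ on the disjoint sets $E_{m_j}$. Then $\int_{B_1}|D^2u|^{1/2}\geq c\sum_jj^{-1}=\infty$. This proves Theorem~\ref{th.opt}(i) and the first claim of Theorem~\ref{th.super}(ii).

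\subsection{Key lemma for the interior examples}

Let $\kappa>1$, and let $\MO$ be one of the open cones $\{\MP^-<0\}$ and $\{\MP^-<0<\MP^+\}$. The next lemma is the standard laminate construction, stated as an alternative.

\begin{lemma}\label{le.alt}
Let $0<p<1$. At least one of the following holds.
\begin{enumerate}[(a)]
\item There is a uniform limit $u$ on $\ol{B_1}$ of smooth functions with Hessians in $\MO$, such that $u$ is smooth away from one point and $\int_{B_{1/2}}|D^2u|^p=\infty$.
\item There is a continuous function $W\geq|\cdot|^p$ on the diagonal matrices in $\MO$ which is positively homogeneous of degree $p$, symmetric in the entries, concave in each entry, and even if $\MO=-\MO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the open unit cube, and for diagonal $A\in\MO$ put
\[W(A)=\sup\Big\{\int_Q|A+D^2\varphi|^p:\varphi\in C_c^\infty(Q),\ A+D^2\varphi\in\MO\text{ in }Q\Big\}.\]
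Rescaled copies $r^2\varphi((x-x_0)/r)$ can be placed in disjoint cubes. This preserves the distribution of the Hessian and makes $\norm\varphi_{L^\infty}$ as small as we wish.

Suppose $W(A)=\infty$ for some $A$. Take cubes $Q_j\subset B_{1/2}$ with disjoint closures, shrinking to a point. Choose $\varphi_j\in C_c^\infty(Q_j)$ with $A+D^2\varphi_j\in\MO$, $|\varphi_j|\leq2^{-j}$ and $\int_{Q_j}|A+D^2\varphi_j|^p\geq1$. Then $u=\frac12Ax\cdot x+\sum_j\varphi_j$ satisfies (a).

Suppose now that $W$ is finite. Only concavity and continuity need proof. Let $A=\vartheta B+(1-\vartheta)B'$, where $0<\vartheta<1$ and $B,B'\in\MO$ are diagonal and differ only in the $i$th entry. The segment $[B,B']$ lies in $\MO$, since $\MP^\pm$ are monotone. Take a smooth periodic $h$ such that $h''$ stays between $(B-A)_{ii}$ and $(B'-A)_{ii}$, and equals these values on intervals filling proportions at least $\vartheta-\ve$ and $1-\vartheta-\ve$ of a period. Let $\chi\in C_c^\infty(Q;[0,1])$ equal $1$ on a cube of measure $1-\ve$, and put $\varphi=m^{-2}h(mx_i)\chi(x)$.

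The matrix $A+D^2\varphi$ is within $O(1/m)$ of $[B,B']$, hence in $\MO$ for large $m$. It equals $B$ and $B'$ on open sets of measure at least $\vartheta-3\ve$ and $1-\vartheta-3\ve$. Fill almost all of these sets with finitely many rescaled near-maximizers for $W(B)$ and $W(B')$. Letting $\ve\to0$ gives $W(A)\geq\vartheta W(B)+(1-\vartheta)W(B')$. Finally, a finite separately concave function on an open set is locally Lipschitz.
\end{proof}

By the stability of viscosity solutions, (a) provides the desired examples. So we assume (b) and seek a contradiction. For $\alpha,\alpha'\geq0$ and $Y_i=Y_i(t,M)$ we have, as $h\downarrow0$,
\begin{multline}\label{eq.super}
W\big(Y_i(t+\alpha h,M+\alpha'h)\big)\leq W(Y_i)+\frac{i\alpha h}{t+M}\big(W(Y_i)-W(Y_{i-1})\big)\\
+\frac{(n-i)\alpha'h}{t+M}\big(W(Y_i)-W(Y_{i+1})\big)+o(h),
\end{multline}
provided the matrices that occur with nonzero coefficient lie in $\MO$. To see this, change the entries one at a time. Use concavity to compare the slope on $[-t-\alpha h,-t]$, or on $[M,M+\alpha'h]$, with the slope on $[-t,M]$, and then use continuity. By Lemma~\ref{le.affine}, $\Phi_p$ and $U_p$ satisfy \eqref{eq.super} with equality in the ranges stated there.

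\subsection{Proof of Theorem~\ref{th.super}(ii)}

Let $p=\sigma_*$ and $\MO=\{\MP^-<0\}$. Choose $k$ with $\Phi_p(X_k)=0$, and put $a=a_k$. For $i>k$ the matrix $Y_i(1,a)$ lies in $\MO$, and we set $w_i=W(Y_i(1,a))$. Set also $w_k=1$. For $M<a$ we have $Y_k(1,M)\in\MO$ and $W(Y_k(1,M))\geq w_k$. Apply \eqref{eq.super} with $t=\alpha=1$ and $\alpha'=M$, use homogeneity, and let $M\uparrow a$. This gives
\begin{equation}\label{eq.chain}
pw_i\leq\frac{i}{1+a}(w_i-w_{i-1})+\frac{(n-i)a}{1+a}(w_i-w_{i+1}),\qquad k<i\leq n.
\end{equation}
The numbers $v_i=-\Phi_p(Y_i(1,a))$ satisfy \eqref{eq.chain} with equality. Moreover $v_k=0$ and $v_n=-\Phi_p(-I)>0$.

Let $c=\max_{k\leq i\leq n}v_i/w_i>0$. Then $z_i=cw_i-v_i\geq0$ satisfies \eqref{eq.chain}, and $z_k>0$. At the least $i$ with $z_i=0$, the left side of \eqref{eq.chain} for $z$ is zero and the right side is negative. This contradiction excludes (b). \qed

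\subsection{Proof of Theorem~\ref{th.opt}(ii)}

For solutions the matrix $-I$ is no longer available. We let the ratio $M/t$ vary instead. The theorem follows from the next lemma and Lemma~\ref{le.index}.

\begin{lemma}\label{le.two}
Suppose that $0<p<1$, $\psi_k(p)=0$, $k<n/2$ and $a_k>1$. Then alternative \emph{(a)} of Lemma~\ref{le.alt} holds for $\MO=\{\MP^-<0<\MP^+\}$.
\end{lemma}

\begin{proof}
Assume (b) and put $a=a_k$. Let $\mathcal S$ be the set
\[\{Y_i(1,\rho):k\leq i\leq n-k,\ 1/a\leq\rho\leq a\}\]
with the two matrices $Y_k(1,a)$ and $Y_{n-k}(1,1/a)$ removed. Up to permutation these are $X_k$ and $-X_k/a$, so $U_p$ vanishes at both. The set $\mathcal S$ is invariant under $(i,\rho)\mapsto(n-i,1/\rho)$, which corresponds to a change of sign and a scaling. It lies in $\MO$, because $(n-i)\rho\leq(n-k)a=\kappa k\leq\kappa i$, with equality throughout only at $X_k$.

Since $k+1\leq n-k$ and $u_k,u_{k+1}$ have no common zero, $U_p$ is not identically zero on $\mathcal S$. Choose $V=\pm U_p$ to be positive somewhere on $\mathcal S$. The quotient $V/W$ tends to $0$ at the removed points, so it attains a maximum $c>0$ on $\mathcal S$. Put $z=cW-V$ and $z_i(\rho)=z(Y_i(1,\rho))$. Then $z\geq0$ on $\mathcal S$, $z$ has a zero in $\mathcal S$, and $z$ is positive near the removed points.

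For $1/a<\rho<a$, \eqref{eq.super} and Lemma~\ref{le.affine} have two consequences.

$1^\circ$ If $i<n-k$, take $(\alpha,\alpha')=(0,1)$. The upper right derivative of $z_i$ is at most $\frac{n-i}{1+\rho}(z_i-z_{i+1})\leq nz_i$. By Gronwall's inequality and continuity, $z_i(\rho_0)=0$ with $1/a\leq\rho_0<a$ implies $z_i=0$ on $[\rho_0,a)$.

$2^\circ$ If $i>k$ and $z_i(\rho)=0$, take $(\alpha,\alpha')=(1,0)$. By homogeneity,
\[0\leq z(Y_i(1+h,\rho))\leq-\frac{ih}{1+\rho}z_{i-1}(\rho)+o(h),\]
and hence $z_{i-1}(\rho)=0$.

As $z$ is even, there is a zero $(i,\rho)$ with $\rho\leq1$. If $\rho=1/a$, then $i<n-k$ and $1^\circ$ applies. So in every case there is a zero with $1/a<\rho<a$. By $2^\circ$ we get $z_k(\rho)=0$, and by $1^\circ$ we get $z_k=0$ on $[\rho,a)$. This contradicts the positivity of $z$ near $X_k$.
\end{proof}

\section{The index of the critical matrix}\label{se.index}

\begin{lemma}\label{le.index}
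There is $n_0$ such that, if $\sigma<1$, \eqref{eq.range} holds and $\psi_m(\sigma)=0$, then $m<n/2$ and $a_m>1$.
\end{lemma}

\begin{proof}
Let $n\geq3$ and $p=\sigma<1$. Then $\kappa>1$ by \eqref{eq.traceless}, and $U_p\leq0$ on $\MK\setminus\{0\}$ by Lemma~\ref{le.cone} and continuity. Consequently,
\begin{equation}\label{eq.cross}
u_i(\rho)=0,\quad\dot u_i(\rho)>0,\quad\tr Y_i(1,\rho)>0\qquad\Longrightarrow\qquad\rho\geq a_i.
\end{equation}
We follow the zero set of $U_p$ from $X_m$ to a neighbouring index, and contradict \eqref{eq.cross} if $m$ is badly placed.

\medskip
\emph{Step 1. A Riccati equation.} Let $k\in\{m-1,m\}$ with $1\leq k\leq n-2$, and put $l=n-k$. Where $Z>0$, define
\[\xi=u_k/Z,\qquad\bar\xi=1-\xi,\qquad\tau=l\rho-k-\xi(1+\rho).\]
A direct computation from \eqref{eq.system} gives
\begin{align}
\dot Z&=\big(l\beta-(k+1)(1-\beta)+p\bar\xi\big)Z,\label{eq.Z}\\
\dot\xi&=l\beta\bar\xi+(k+1)(1-\beta)\xi-p\xi\bar\xi,\label{eq.xi}\\
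\dot\tau&=\xi\tau-(1-p)(1+\rho)\xi\bar\xi.\label{eq.tau}
\end{align}
We have $u_m(a_m)=0$, and $u_m\leq0$ just to the left of $a_m$. So $\dot u_m(a_m)\geq0$, and $Z(a_m)\geq0$ by \eqref{eq.system}. In fact $Z(a_m)>0$, since $u_k$ and $u_{k+1}$ have no common zero. At $\rho=a_m$ we have $\tau=m(\kappa-1)>0$, with $\xi=0$ if $k=m$ and $\xi=1$ if $k=m-1$.

As long as $0\leq\xi\leq1$, the function $Z$ stays positive by \eqref{eq.Z}. Also $\dot\xi>0$, because $l\geq2$ and $k+1\geq2$. Finally, $\tau$ is the trace of $(1-\xi)Y_k(1,\rho)+\xi Y_{k+1}(1,\rho)$. By \eqref{eq.Phi}, $U_p$ is affine on this segment, so its value at this matrix is $u_k-\xi Z=0$. Hence $\tau$ stays positive by \eqref{eq.traceless}.

\medskip
\emph{Step 2. If $m(\kappa-1)\geq4$, then $a_m>1$.} Suppose $a_m\leq1$ and take $k=m$. Then $l\geq k\kappa\geq k+4$ and $a_{k+1}\leq\frac{(k+1)l}{k(l-1)}\leq\frac{k+2}k$. For $a_k\leq\rho\leq a_{k+1}$ we get $l\beta\geq(k+4)/2$ and $(k+1)(1-\beta)\geq k/2$. So, for $0\leq\xi<1$,
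\[2\dot\xi\geq k+(4-2\xi)\bar\xi>k+1-\xi^2.\]
Increase $\rho$ from $a_k$ until $\xi=1$ or $\rho=a_{k+1}$. By \eqref{eq.tau}, $\log\tau$ increases by less than
\[\int_0^1\frac{2\xi\,d\xi}{k+1-\xi^2}=\log\frac{k+1}k.\]
At the final point, therefore, $(l-1)\rho-(k+1)\leq\tau<(k+1)(\kappa-1)$, that is, $\rho<a_{k+1}$. So $\xi=1$ there, and $u_{k+1}=0<\dot u_{k+1}$. This contradicts \eqref{eq.cross}.

\medskip
\emph{Step 3. If $m\geq n/2$, then $\kappa<54$.} Take $k=m-1$, so that $2\leq l\leq k+2$. Decrease $\rho$ from $a_{k+1}$. Since $\tau>0$ forces $\rho>k/l$, the function $\xi$ reaches $0$ at some $\rho_0>0$. By \eqref{eq.cross},
\begin{equation}\label{eq.path}
\xi\text{ increases from $0$ to $1$ on an interval }[\rho_0,a_{k+1}]\subset[a_k,a_{k+1}].
\end{equation}
On this interval $(k+1)(1-\beta)\leq(k+1)/a_k\leq2l/\kappa$. If $\kappa>2$, then \eqref{eq.xi} gives
\[l\log\frac{a_{k+1}}{a_k}\geq\int_0^1\frac{d\xi}{\bar\xi+2\xi/\kappa}>\log\frac\kappa2.\]
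But $(a_{k+1}/a_k)^l=(1+\frac1k)^l(1+\frac1{l-1})^l$. This is at most $16$ if $l=2$, and at most $8\cdot\frac{27}8=27$ if $l\geq3$. Thus $\kappa<54$. Steps 2 and 3 prove the lemma for $\kappa\geq54$.

\medskip
\emph{Step 4. The case $n=3$.} For the rest of the proof let $E_A(s)=J_A(s)+J_A(-s)$, so that
\begin{equation}\label{eq.U}
U_p(A)=p\int_0^\infty s^{-p-1}(E_A(s)-2)\,ds.
\end{equation}
Put $a=a_1=\kappa/2$, so that $a_2=4a$. If $a\leq1$, then $E_{X_1}(s)=2+2(a^2-2a)s^2$ for $s\leq1$ and $E_{X_1}(s)\leq1$ for $s\geq1$. Hence $\psi_1(p)<0$. It remains to exclude $m=2$.

Suppose first that $a\leq3$. For $s\leq1/(4a)$ we have $E_{X_2}(s)=2+2(1-8a)s^2\leq2$. For larger $s$ we have $E_{X_2}(s)\leq(1-s)_+^2(1+12s)$. The last function is at most $2$ on $[0,1/7]$ and at most $2.3$ on $[0,1]$. Therefore
\[\psi_2(p)/p\leq0.3\int_{1/7}^1s^{-2}ds-2/p<0.\]

Suppose next that $a\geq3$ and $m=2$. We use \eqref{eq.path} with $k=1$. By \eqref{eq.Z}, $Z\rho^2(1+\rho)^{-4}$ is nondecreasing on $[\rho_0,4a]$. By \eqref{eq.system}, $Z(4a)=u_1(4a)=\int_{\rho_0}^{4a}2Z(1+\rho)^{-1}d\rho$. Hence
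\[\frac{(1+4a)^4}{16a^2}\leq2\int_a^{4a}\frac{(1+\rho)^3}{\rho^2}\,d\rho.\]
This reads $a^2-2a+6-6\log4-\frac1{2a}+\frac1{16a^2}\leq0$, which is false for $a\geq3$.

\medskip
\emph{Step 5. Large $n$.} Suppose the conclusion fails along a sequence with $n\to\infty$ and $\kappa<54$. Passing to subsequences, we assume $p\to p_\infty\in[0,1]$ and $\kappa\to\kappa_\infty$.

We use the following observation. Suppose that, for some positive multiples $B$ of $X_m$, the functions $J_B$ converge locally uniformly, and in $C^2$ near $0$, to a function $J$ that vanishes at $\pm\infty$. By log-concavity the $J_B$ have uniform exponential tails. If $p_\infty=0$, then \eqref{eq.U} would give $0=U_p(B)\to-2$. Hence
\begin{equation}\label{eq.limit}
p_\infty>0,\qquad\int_0^\infty s^{-p_\infty-1}\big(J(s)+J(-s)-2\big)\,ds=0.
\end{equation}

$1^\circ$ We claim that $\min\{m,n-m\}\to\infty$. Otherwise $m$ or $n-m$ equals a constant $j$ along a subsequence. For $B=X_m/m$, the limit $J(s)$ is $(1-s/j)_+^je^{\kappa_\infty s}$ or $e^{-s}(1+\kappa_\infty s/j)_+^j$. If $\kappa_\infty=1$, then $J\leq1$, contrary to \eqref{eq.limit}. So $\kappa_\infty>1$ and $p_\infty>0$.

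Now $X=X_{\lfloor n/2\rfloor}$ has bounded eigenvalues and trace at least $cn$. Thus $J_X\geq e^{cn}$ on a fixed interval of positive $s$. Also $E_X(s)\geq2\sqrt{J_X(s)J_X(-s)}\geq2-Cns^2$. By \eqref{eq.U}, $U_p(X)\geq ce^{cn}-Cn>0$ for large $n$, a contradiction.

$2^\circ$ Let
\[\mu^2=\frac{(\tr X_m)^2}{\tr X_m^2}=\frac{(\kappa-1)^2}{1/m+\kappa^2/(n-m)},\qquad\mu>0.\]
We may assume $\mu\to\mu_\infty\in[0,\infty]$. We claim that
\begin{equation}\label{eq.mu}
\text{either}\quad\mu_\infty=\infty,\qquad\text{or}\quad\kappa_\infty=1\ \text{ and }\ \mu_\infty^2>2(1-p_\infty).
\end{equation}
Let $\mu_\infty<\infty$. Then $\kappa_\infty=1$ by $1^\circ$. The eigenvalues of $B=X_m/(\tr X_m^2)^{1/2}$ tend to zero, so $J(s)=e^{\mu_\infty s-s^2/2}$. Expand $\cosh(\mu_\infty s)$ in \eqref{eq.limit} and integrate term by term to get
\[\frac2{p_\infty}=\sum_{j\geq1}\frac{\Gamma(j-p_\infty/2)}{\Gamma(1-p_\infty/2)}\frac{(2\mu_\infty^2)^j}{(2j)!}
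\leq\sum_{j\geq1}\frac{(j-1)!\,(2\mu_\infty^2)^j}{(2j)!}.\]
Since $\sum_{j\geq1}(j-1)!\,4^j/(2j)!<3$, the inequality $\mu_\infty^2\leq2(1-p_\infty)$ would give $2\leq3p_\infty(1-p_\infty)$, which is false. This proves \eqref{eq.mu}.

In particular $m(\kappa-1)\geq\mu\sqrt m\to\infty$, so $a_m>1$ for large $n$ by Step 2. Hence $m\geq n/2$ along our sequence, and \eqref{eq.path} holds with $k=m-1$.

$3^\circ$ Put $b=(1/m+\kappa/(n-m))^{-1}$. Then $b\to\infty$, $(\kappa-1)^2b\geq\mu^2$ and $(\kappa-1)b\geq\mu\sqrt b\to\infty$. At $\rho=a_m$ we have $m(1-\beta)=b$ and $(n-m)\beta=\kappa b$. On $[a_k,a_{k+1}]$ the function $\beta$ varies by at most $\kappa/n$. So, uniformly on $[\rho_0,a_m]$,
\[\dot\xi=b(\kappa\bar\xi+\xi)+O(1),\qquad\frac\tau{1+\rho}=n\beta-k-\xi=(\kappa-1)b+O(1).\]
Let $\Delta$ be the increment of $\log(\tau/\sqrt\rho)$ on this interval. By \eqref{eq.tau},
\[\Delta=\int_0^1\Big(\xi-\frac12-(1-p)\frac{(1+\rho)\xi\bar\xi}\tau\Big)\frac{d\xi}{\dot\xi}.\]
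Set $L=\int_0^1\xi\bar\xi\,(\kappa\bar\xi+\xi)^{-1}d\xi\geq1/(6\kappa)$. Integration by parts gives
\[\int_0^1\frac{\xi-1/2}{\kappa\bar\xi+\xi}\,d\xi=\frac{\kappa-1}2\int_0^1\frac{\xi\bar\xi}{(\kappa\bar\xi+\xi)^2}\,d\xi\geq\frac{\kappa-1}{2\kappa}L.\]
Using \eqref{eq.mu}, we conclude that for large $n$
\[\Delta\geq\frac{(\kappa-1)L}{2\kappa b}\Big(1-\frac{2\kappa(1-p)}{\mu^2}-o(1)\Big)\geq c\,\frac{\kappa-1}b.\]

On the other hand, $\tau/\sqrt\rho$ equals $\sqrt{(k+1)(l-1)}\,(\kappa^{1/2}-\kappa^{-1/2})$ at $a_m$. It is at least $\sqrt{kl}\,(\kappa^{1/2}-\kappa^{-1/2})$ at $\rho_0$, because $\rho_0\geq a_k$. Since $l\leq k+2$,
\[\Delta\leq\frac12\log\frac{(k+1)(l-1)}{kl}\leq\frac1{2kl}\leq\frac1{b^2}.\]
The two bounds contradict $(\kappa-1)b\to\infty$. The lemma is proved.
\end{proof}

\begin{remark}\label{rm.asym}
We justify \eqref{eq.asym}. Fix $n\geq3$ and $C>0$, and let $\kappa\to\infty$. Uniformly for $0<p\leq C\kappa^{1-n}$, formula \eqref{eq.Phi} gives
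\[\phi_k(p)=-1+(1+o(1))\,p\,a_k^{n-k}\int_0^1s^{n-k-1}(1-s)^k\,ds\]
and $\Phi_p(-X_k)=-1+o(1)$. For $k\geq2$, it follows that $\phi_k(p)\to-1$ and $\psi_k(p)\to-2$. For $k=1$, the coefficient of $p$ is asymptotic to $\kappa^{n-1}/(n(n-1)^n)$. The first zeros of $\phi_1$ and $\psi_1$ are therefore as stated in \eqref{eq.asym}.
\end{remark}

\end{document}
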